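\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\overline{P}}
\newcommand{\bS}{\overline{S}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{The Exact Order of the Competitive Minimax Ratio\\ in Universal Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The competitive minimax ratio is the smallest factor by which one decoder must exceed the error probability of maximum likelihood (ML) decoding somewhere in a family of channels. For discrete memoryless channels (DMC's) and random codes, it is known to be at most polynomial in the block length $N$. We find its exact order. For the family of all DMC's and constant composition codes, the ratio is $\Theta(N^{(d-1)/2})$, where $d=(|\cX|-1)(|\cY|-1)$, at every rate that some channel in the family can support with room to spare. The upper bound is non-asymptotic and is attained by an explicit decoder. The lower bound holds for every decoder. We also find the exact order for group-symmetric channels. For random linear codes over all binary-input DMC's, we show that the ratio is $N^{(|\cY|-1)/2}$ up to a factor of $\ln N$, which is larger than for constant composition codes. Finally, for the best deterministic constant composition codes, universality costs $\frac{d-1}{2}\ln N+O(1)$ nats.

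\medskip\noindent
{\bf Index Terms:} universal decoding, competitive minimax, random coding, constant composition codes, linear codes, refined asymptotics, half-space depth.
\end{abstract}

\section{Introduction}

A receiver that does not know the channel cannot apply the ML rule. It must use one rule for all the channels that it considers possible, and we ask how much reliability it loses by doing so.

Most of the literature measures this loss by error exponents. Goppa \cite{G75} introduced the maximum mutual information decoder. Csisz\'ar and K\"orner \cite{CK81} showed that, with constant composition codes, it attains the random coding exponent of every DMC. Csisz\'ar \cite{C82} obtained a counterpart for linear codes and additive noise. Ziv \cite{Z85} treated finite-state channels, and Feder and Lapidoth \cite{FL98} treated general separable families by merging the rankings of many ML decoders.

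Feder and Merhav \cite{FM02} proposed the competitive minimax criterion. It is the worst-case ratio between the error probability of a decoder and the $\xi$-th power of the ML error probability, minimized over decoders. The main theorem of Akirav and Merhav \cite{AM07} is a single-letter formula for the largest $\xi$ that keeps this ratio sub-exponential, for DMC's and random coding distributions that are uniform within type classes. They evaluated it for the binary symmetric channel (BSC) and found $\xi=1$.

Later work shows that $\xi=1$ is always admissible in that setting. The decoder of Merhav \cite{M13} loses at most a factor proportional to the number of conditional types. This number is of order $N^{d}$ for constant composition codes, where $d=(|\cX|-1)(|\cY|-1)$, and of order $N^{d+|\cX|-1}$ in general. Elkayam and Feder \cite{EF14,EF26} rank codewords by their smallest pairwise error probability over a family of metrics, and also obtain polynomial factors. Miyamoto and Yang \cite{MY25} give explicit polynomial factors for additive channels. All of these are upper bounds, and we know of no earlier lower bound that grows with $N$. The loss due to universality in the logarithmic terms is listed as an open direction in \cite[Sect.~9.2.1]{T14}. For lossless source coding, it was determined by Kosut and Sankar \cite{KS14} and by Iri and Kosut \cite{IK16}.

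The main contribution of this paper is the exact order of the ratio at $\xi=1$. For constant composition codes and the family of all DMC's, it is $N^{(d-1)/2}$. The upper bound needs no regularity: it is uniform over all channels, including those with vanishing transition probabilities, and over all code sizes. It extends, with a larger power of $N$, to every random coding distribution considered in \cite{AM07}. We also treat linear codes and deterministic codes.

Several ideas come from earlier work. Comparing decoders through pairwise error probabilities is the method of \cite{FL98,M13,EF14}. The loss of one dimension to a level set is the mechanism of \cite{KS14}, and the need to pool neighboring types appears in \cite{IK16}. Our decoding metric is a lattice analogue of the volume of a Macbeath region, and Lemma~\ref{lem:wet} is a bound on a ``wet part'' in the sense of convex geometry; see \cite{BL88}, and \cite{P26} for log-concave densities. The estimate of the ML error probability in Section A.2 is of the kind found in \cite{AW13,SMG13,H15}. We prove the versions that we need.

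Section 2 sets up the problem and Section 3 states the results. Sections 4, 5 and 6 prove the theorems on general, linear and deterministic codes, respectively. Two lemmas are proved in the Appendix.

\section{Notation and Problem Definition}

The input and output alphabets have sizes $a=|\cX|\ge2$ and $b=|\cY|\ge2$, and
\[
d=(a-1)(b-1).
\]
Logarithms are natural. The mutual information of a channel $W$ with input distribution $P$ is $I(P,W)$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $A_N\asymp B_N$ means that $cB_N\le A_N\le CB_N$ for all large $N$.

A code has $M\ge2$ words of length $N$, and messages are equiprobable. A sequence of codes has rate $R$ if $N^{-1}\ln M\to R$. In an \emph{ensemble}, each codeword has a law $Q_N$ that is uniform within each type class, and every set of at most three codewords is independent. This covers the independent ensembles of \cite{AM07}. It also covers their binary linear ensemble, with codewords $\boldsymbol{u}\boldsymbol{G}\oplus\boldsymbol{v}_0$ and with $\boldsymbol{G},\boldsymbol{v}_0$ drawn by fair coin tossing, because any three distinct vectors $(\boldsymbol{u},1)$ are linearly independent over $GF(2)$.

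A decoder $\Omega$ knows the code but not the channel, and may be randomized. Its error probability on the DMC $W$ is $P_E(\Omega|W)$, and the ensemble average is $\bP_E(\Omega|W)$. The average error probability of ML decoding is $\bP_E^*(W)$, or $\bP_E^*(W;M)$ when the size of the code matters. For a family $\Theta$ of DMC's, the competitive minimax ratio with $\xi=1$ is
\begin{equation}
\bS_N=\inf_\Omega\,\sup_{W\in\Theta}\frac{\bP_E(\Omega|W)}{\bP_E^*(W)} .
\end{equation}

The \emph{constant composition ensemble} has $Q_N$ uniform on the type class of $P_N$. In asymptotic statements we assume that $P_N\to P$, where $P$ has full support, and we put
\[
R_{\max}=\max_W I(P,W).
\]

\section{Statement of Results}

\subsection{General codes}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item There is a constant $C$, depending only on $a$ and $b$, with the following property. For every $N$ and $Q_N$ there is a decoding metric whose decoder $\Omega$ satisfies
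\[
\bP_E(\Omega|W)\le C\,\chi_N\,N^{(d-1)/2}\,\bP_E^*(W)
\]
for all $M\ge 2$ and all DMC's $W$. Here $\chi_N$ is the number of type classes of positive probability under $Q_N$. If $Q_N$ is i.i.d., then $\chi_N$ can be replaced by $N^{(a-1)/2}$.
\item For the constant composition ensemble and the family of all DMC's,
\[
\bS_N\asymp N^{(d-1)/2}\quad\text{if } 0\le R<R_{\max},
\qquad\qquad
\bS_N\asymp 1\quad\text{if } R>R_{\max}.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section 4, and the metric is given in (\ref{eq:psi}).

For binary input and output, the theorem says that constant composition codes can be decoded universally at the cost of a constant factor. For ternary input and output the cost is $N^{3/2}$, whereas counting conditional types gives $N^4$. The lower bound uses only channels in an arbitrarily small neighborhood of one channel with positive entries. Thus the cost is not caused by degenerate channels.

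The exponent has a simple interpretation. Given the output, the joint types form a $d$-dimensional set. The types that compete with the transmitted one have about the same empirical mutual information, which removes one dimension. In each remaining dimension, about $\sqrt N$ channels need to be told apart.

\subsection{Linear codes}

Suppose that $\cX$ is a group acting on $\cY$. The \emph{symmetric family} consists of the channels $W(y|x)=w(x^{-1}y)$, where $w$ is any distribution on $\cY$. Examples are the modulo-additive channels and the binary-input, output-symmetric (BIOS) channels.

\begin{theorem}\label{thm:lin}
Let $Q_N$ be uniform on $\cX^N$. When $a=2$, this includes the linear ensemble.
\begin{enumerate}
\item Let $\Theta$ be the symmetric family, let $k$ be $b$ minus the number of orbits, and let $b_0\ge 2$ be the size of the largest orbit. If $0\le R<\ln b_0$, then $\bS_N\asymp N^{(k-1)/2}$.
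\item Let $a=2$, and let $\Theta$ be the family of all DMC's. If $0<R<\ln2$, then for large $N$,
\[
c\,\frac{N^{(b-1)/2}}{\ln N}\le \bS_N\le C\,N^{(b-1)/2}.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:lin} is proved in Section 5.

For additive noise on $q$ letters, part 1 gives $N^{(q-2)/2}$. Hence the minimax value of the redundancy bounded in \cite{MY25} is $\frac{q-2}{2}\frac{\ln N}{N}+O(1/N)$ in the memoryless case. For BIOS channels, $k$ is the number of pairs $\{y,-y\}$ with $y\ne -y$.

Part 2 shows that the order depends on the ensemble. Over the family of all binary-input DMC's, constant composition codes pay $N^{(b-2)/2}$, and linear codes pay more by a factor of at least $c\sqrt N/\ln N$.

\subsection{Deterministic codes}

In the next theorem, $\bP_E^*$ refers to the constant composition ensemble with independent codewords.

\begin{theorem}\label{thm:det}
Let $0<R<R_{\max}$ and $K=N^{(d-1)/2}$. There are constants $c$ and $C$ such that the following hold for all large $N$.
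\begin{enumerate}
\item Some code with $M$ words of composition $P_N$, and some decoder, satisfy for every DMC $W$
\[
P_E(\Omega|W)\le C\min\left\{\bP_E^*(W;\lceil KM\rceil),\ K\,\bP_E^*(W;M)\right\}.
\]
\item For every code with $M$ words of composition $P_N$, every decoder, and every $\rho\in[\frac12,1]$, there is a DMC $W$ such that, for all $M'\ge2$,
\[
P_E(\Omega|W)\ge c\,(1-\rho)\left(\frac{KM}{M'}\right)^{\rho}\bP_E^*(W;M').
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:det} is proved in Section 6.

Suppose that we want a universal code of size $M$ to be as reliable, up to a constant factor and on every DMC, as ML-decoded random codes of size $M'$. Part 1 shows that this is possible with $M'=\lceil KM\rceil$. Part 2, with $\rho=\frac12$, shows that it requires $M'\ge c'KM$ for a constant $c'>0$. In this sense, universality costs exactly $\frac{d-1}{2}\ln N+O(1)$ nats. With $M'=M$ and $\rho=1-1/\ln N$, part 2 also shows that no choice of the code brings the worst-case ratio below order $K/\ln N$.

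Some questions remain open. We do not close the logarithmic gap in this last statement or in part 2 of Theorem~\ref{thm:lin}. For the other ensembles of \cite{AM07} with independent codewords, such as i.i.d.\ ensembles with $a\ge3$ over all DMC's, we prove only upper bounds. We do not treat systematic or convolutional codes.

\section{Proof of Theorem 1}

\subsection{Tables}

The three theorems are proved in a common framework. Take a connected bipartite multigraph with edge set $E$. Its vertices are called rows and columns, and the edge $g$ joins row $i(g)$ to column $j(g)$. For a vector $v$ indexed by $E$, let $v(i)$ and $v(j)$ denote its sums over the edges at row $i$ and at column $j$.

A \emph{table} is a vector $v\in\mathbb{Z}_{\ge0}^E$ with total $N$. A \emph{fiber} is the set of tables with prescribed sums at all vertices. Differences of tables in a fiber lie in the lattice $\cL$ of integer vectors whose vertex sums are all zero. The rank of $\cL$ is
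\[
k=|E|-\#\{\text{vertices}\}+1 .
\]
We attach a table $v(\bx,\by)$ to a pair of words in one of three ways.
\begin{description}
\item[(CC)] For constant composition codes, the rows are $\cX$, the columns are $\cY$, and $E=\cX\times\cY$. The table counts the pairs $(x_t,y_t)$. Here $k=d$.
\item[(IID)] For an i.i.d.\ ensemble with letter distribution $Q$, there is one row, the columns are $\cY$, and each $(x,y)\in E=\cX\times\cY$ joins the row to column $y$. The table again counts the pairs $(x_t,y_t)$. Here $k=d+a-1$. Letters with $Q(x)=0$ are deleted, which only lowers $k$; if one letter remains, all decoders have the same performance.
\item[(SYM)] For the symmetric family and uniform $Q_N$, there is one row, the columns are the orbits, and each $y\in E=\cY$ joins the row to its orbit. The table counts the letters $x_t^{-1}y_t$. Here $k$ is as in Theorem~\ref{thm:lin}.
\end{description}
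In each setting, $\by$ determines a fiber. If $\bX'\sim Q_N$, then the law of $v(\bX',\by)$ on this fiber is
\begin{equation}\label{eq:mu}
\mu(v)=\text{const}\cdot\prod_{g\in E}\frac{\lambda_g^{v_g}}{v_g!},
\end{equation}
where $\lambda_{xy}=Q(x)$ in (IID) and $\lambda_g=1$ otherwise. The likelihood $W(\by|\bx)$ equals $W[v]=\prod_g W_g^{v_g}$, where $W_g$ is the transition probability attached to $g$.

We use the following bound of Shulman \cite{S03}. If $Z$ counts pairwise independent events, then
\begin{equation}\label{eq:sh}
\Pr\{Z>0\}\ge\frac{(\EE Z)^2}{\EE Z^2}\ge\frac{\EE Z}{1+\EE Z}\ge\frac12\min\{1,\EE Z\}.
\end{equation}
Let $G_W(v)=\mu\{v':W[v']\ge W[v]\}$. With uniform tie breaking, the ML decoder errs with probability at least $\frac12$ if another codeword is at least as likely as the transmitted one. So (\ref{eq:sh}) and the union bound give
\begin{equation}\label{eq:rcu}
\tfrac14\,\EE\min\{1,(M-1)G_W(v)\}\le\bP_E^*(W)\le\EE\min\{1,(M-1)G_W(v)\},
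\end{equation}
where $v$ is the table of the transmitted and received words.

\subsection{Direct part}

Extend $\mu$ by zero outside the fiber, and define
\begin{equation}\label{eq:psi}
\Psi(v)=\sum_{h\in\cL}\min\{\mu(v+h),\,\mu(v-h)\}.
\end{equation}
The decoder chooses a codeword that minimizes $\Psi(v(\bx_m,\by))$. The values of $\Psi$ can be tabulated in time polynomial in $N$.

If $v+h$ and $v-h$ are both tables, then $W[v+h]\,W[v-h]=W[v]^2$. So at least one of the two has likelihood at least $W[v]$. Summing over the pairs $\{h,-h\}$ gives
\begin{equation}\label{eq:depth}
G_W(v)\ge\tfrac12\Psi(v)\qquad\text{for every $W$ and $v$.}
\end{equation}
The following lemma is the core of the direct part. It is proved in Section A.1.

\begin{lemma}\label{lem:wet}
Let $k\ge1$. For every $N$, every fiber, all $\lambda_g>0$ and all $t>0$,
\[
\mu\{v:\Psi(v)\le t\}\le C\,N^{(k-1)/2}\,t ,
\]
where $C$ depends only on the multigraph.
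\end{lemma}

Let $G_\Psi(v)=\mu\{v':\Psi(v')\le\Psi(v)\}$. By Lemma~\ref{lem:wet} and (\ref{eq:depth}),
\begin{equation}\label{eq:point}
G_\Psi(v)\le C\,N^{(k-1)/2}\,G_W(v).
\end{equation}
The union bound and (\ref{eq:rcu}) now give
\begin{equation}\label{eq:direct}
\bP_E(\Omega|W)\le\EE\min\{1,(M-1)G_\Psi(v)\}\le C\,N^{(k-1)/2}\,\bP_E^*(W).
\end{equation}
This proves part 1 for constant composition and i.i.d.\ ensembles. By (\ref{eq:depth}), the same argument applies to the statistic $\inf_W G_W(v)$ of Elkayam and Feder \cite{EF14}, so their decoder also satisfies (\ref{eq:direct}).

For a general $Q_N$, let $T_{\bx}$ be the type class of $\bx$. Minimize $Q_N(T_{\bx})\Psi(v(\bx,\by))$, with $\Psi$ computed in (CC) for the composition of $\bx$. By (\ref{eq:depth}), an independent codeword is at least as likely as $\bx$ with probability at least half of this metric. By Lemma~\ref{lem:wet}, its metric is at most $t$ with probability at most
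\[
\sum_{T:\,Q_N(T)>0}Q_N(T)\cdot C N^{(d-1)/2}\frac{t}{Q_N(T)}=C\chi_NN^{(d-1)/2}\,t .
\]
The argument leading to (\ref{eq:direct}) then completes the proof of part 1.

If $R>R_{\max}$ in (CC), then $G_W(v)\ge\mu(v)\ge(N+1)^{-ab}\exp\{-N\max_{W'}I(P_N,W')\}$. For large $N$, (\ref{eq:rcu}) gives $\bP_E^*(W)\ge\frac14$ for all $W$. Hence $1\le\bS_N\le4$.

\subsection{Converse part}

We work in (CC), or in (IID) or (SYM) with uniform $Q_N$. A channel is described by a vector $w$ that sums to one over each row. In (CC) we take $w_{xy}=W(y|x)$, in (IID) we take $w_{xy}=W(y|x)/a$, and in (SYM) we take the distribution $w$ that defines $W$. In (CC) and (SYM), every such vector is a channel of the family. The table of the transmitted and received words has the law
\[
p_w(v)=\prod_{\text{rows }i}v(i)!\ \prod_g\frac{w_g^{v_g}}{v_g!}.
\]
The row sums are fixed, so these tables lie in a coset of the lattice $\cL_0\supseteq\cL$ of integer vectors with zero row sums. Let $n$ be the rank of $\cL_0$.

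\paragraph{Conditional error probabilities.}
Fix a decoder, and let $\pi(v)$ be its error probability given that this table is $v$. The likelihood depends only on the table, so $\pi(v)$ does not depend on the channel. The error probability is $\sum_vp_w(v)\pi(v)$.

Fix a fiber and a subset $\cS$ of it. To compute $\pi$, we may draw $\bY$ uniformly from the outputs that determine this fiber, independently of the code and the message. The table of the transmitted word then has law $\mu$. Let $Z$ be the number of messages $m$ with $v(\bX_m,\bY)\in\cS$. At most one of them is decoded, so
\begin{equation}\label{eq:count}
\sum_{v\in\cS}\mu(v)\pi(v)\ge\frac1M\,\EE\,(Z-1)^+ .
\end{equation}
We have $(Z-1)^+\ge\frac12Z\,\mathbf{1}\{Z\ge2\}$. Conditioning on one codeword and applying (\ref{eq:sh}) to the others gives, for an ensemble,
\begin{equation}\label{eq:count2}
\sum_{v\in\cS}\mu(v)\pi(v)\ge\tfrac14\,\mu(\cS)\min\{1,(M-1)\mu(\cS)\}.
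\end{equation}

\paragraph{Test channels.}
For a probability vector $V$ on $E$, put
\[
\theta_g(V)=\ln\frac{V_g}{q_g\,V(j(g))},\qquad J(V)=\sum_gV_g\,\theta_g(V),
\]
where $q_g=V(i(g))$ in (CC), and $q_g$ is the reciprocal of the degree of $j(g)$ otherwise. In (CC), $J$ is the mutual information. By Stirling's formula,
\begin{equation}\label{eq:stir}
\mu(v)\asymp N^{-k/2}e^{-NJ(v/N)}
\end{equation}
uniformly over tables for which the entries of $v/N$ are bounded away from zero. For every table, the method of types gives $\mu(v)\le(N+1)^{|E|}e^{-NJ(v/N)}$.

Fix $V_0$ with positive entries and $J(V_0)>0$, and with row sums $P$ in (CC). Among the vectors with the same vertex sums as $V_0$, the function $J$ is convex and has minimum zero. Its derivative at $V$ in a direction $\gamma\in\cL$ is $\theta(V)\cdot\gamma$. Hence we can fix a primitive vector $\gamma\in\cL$ with $\theta(V_0)\cdot\gamma>0$. The next lemma is proved in Section A.2.

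\begin{lemma}\label{lem:test}
Let $NV$ be a table with the prescribed row sums, where $V$ lies in a sufficiently small neighborhood of $V_0$. Let $\rho\in[\frac12,1]$, and let
\[
w_g=V_g\,e^{\rho\theta_g(V)}/Z_{i(g)},
\]
where $Z_i$ normalizes row $i$. Assume that $w$ is a channel of the family. Then, for each constant $A$, all large $N$ and all $M'\ge2$,
\[
\frac{\sum_vp_w(v)\pi(v)}{\bP_E^*(w;M')}\ge
c\,\frac{N^{-1/2}+1-\rho}{N^{(n-1)/2}}\sum_{|v-NV|\le A\sqrt N}\pi(v)\left(\frac{\sqrt N\,e^{NJ(v/N)}}{M'}\right)^{\rho}.
\]
The constant $c$ depends only on the multigraph, $V_0$ and $A$.
\end{lemma}

\paragraph{Choosing the channel.}
Extend $\gamma$ to a basis of $\cL$, and then to a basis of $\cL_0$. Let $s_1,\dots,s_n$ be the corresponding integer coordinates, centered at a table $v^0$ with $v^0/N\to V_0$. Consider the box
\[
|s_1|\le\epsilon N,\qquad |s_2|,\dots,|s_n|\le\epsilon'N .
\]
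Fixing $\bs=(s_2,\dots,s_n)$ specifies a \emph{line}, and fixing $s_{k+1},\dots,s_n$ specifies a fiber. Choose $\epsilon$ small, and then $\epsilon'$ much smaller. Each step along a line then increases $NJ(v/N)$ by an amount between two positive constants $\alpha$ and $\beta$. Moreover, each line crosses every level of the form $NJ(V_0)+o(N)$.

Take $u_0=NJ(V_0)+o(N)$ and $1\le H\le\lceil\sqrt N\rceil$, and put $u_l=u_0+l\beta$ for $0\le l<H$. Let $v^{(l)}(\bs)$ be the first table on the line $\bs$ with $NJ(v/N)\ge u_l$. Its value of $NJ(v/N)$ lies in $[u_l,u_l+\beta)$, so these tables are distinct.

We use all the lines of the box and put $\delta=1$, with one exception. In the proof of part 2 of Theorem~\ref{thm:lin}, where $k\ge2$, we put $\delta=1/\ln N$ and use only the lines with $\delta N\le s_2\le2\delta N$. In both cases, all fibers of the box contain the same number of these lines, and this number is of order $\delta N^{k-1}$. Let $\cS_l$ be the set of tables $v^{(l)}(\bs)$ in a given fiber. By (\ref{eq:stir}),
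\begin{equation}\label{eq:shell}
\mu(\cS_l)\asymp Ke^{-u_l}/\sqrt N,\qquad\text{where } K=\delta N^{(k-1)/2}.
\end{equation}
Suppose that $\sum_{v\in\cS_l}\mu(v)\pi(v)\ge\eta_l\,\mu(\cS_l)$ in every fiber of the box. For an ensemble, (\ref{eq:count2}) and (\ref{eq:shell}) allow us to take
\begin{equation}\label{eq:eta}
\eta_l=c\min\{1,\ MKe^{-u_l}/\sqrt N\}.
\end{equation}
Since $\mu$ is constant on $\cS_l$ up to a bounded factor, the average of $\pi(v^{(l)}(\bs))$ over the lines is at least $c\eta_l$.

Partition the lines into \emph{bundles}, which are boxes in $\bs$ with sides between $\sqrt N$ and $3\sqrt N$. By averaging, for any weights $\omega_l\ge0$ there is a bundle $\mathcal{B}$ with
\begin{equation}\label{eq:bundle}
\sum_{\bs\in\mathcal{B}}\ \sum_{l<H}\omega_l\,\pi(v^{(l)}(\bs))\ge c\,N^{(n-1)/2}\sum_{l<H}\omega_l\,\eta_l .
\end{equation}
The tables $v^{(l)}(\bs)$ of one bundle lie within distance $A\sqrt N$ of one another, for a constant $A$. This is because $J$ is Lipschitz near $V_0$, each step along a line gains at least $\alpha$, and $H\le\lceil\sqrt N\rceil$.

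In (CC) and (SYM), take $\omega_l=e^{\rho u_l}$, and let $NV$ be any of the tables $v^{(l)}(\bs)$ of $\mathcal{B}$. Lemma~\ref{lem:test} gives a channel $w$ with
\begin{equation}\label{eq:star}
\frac{\sum_vp_w(v)\pi(v)}{\bP_E^*(w;M')}\ge c\,\bigl(N^{-1/2}+1-\rho\bigr)\sum_{l<H}\eta_l\left(\frac{\sqrt N\,e^{u_l}}{M'}\right)^{\rho}.
\end{equation}

\paragraph{Conclusion.}
In (CC) with $R<R_{\max}$, we can choose $V_0$ with $J(V_0)>R$. Take $\rho=1$, $M'=M$, $u_0=NJ(V_0)$ and $H=\lceil\sqrt N\rceil$. For large $N$, the minimum in (\ref{eq:eta}) is attained by its second argument. Each term of the sum in (\ref{eq:star}) is then at least $cK$, so
\[
\bS_N\ge c\,N^{-1/2}HK\ge c\,N^{(k-1)/2}.
\]
Since $k=d$, this completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem 2}

The upper bounds are (\ref{eq:direct}), with $k=b$ in part 2. In (SYM), the supremum of $J$ over positive vectors is $\ln b_0$. So the last paragraph of Section 4 applies unchanged, and part 1 follows.

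For the lower bound in part 2, we use (IID) with $\cX=\{0,1\}$. The new difficulty is that a vector $w$ is a channel only if $\sum_yw_{0y}=\sum_yw_{1y}$. Write $V(x|y)=V_{xy}/V(y)$. For the vector $w$ of Lemma~\ref{lem:test}, the condition reads
\[
\Phi(V,\rho):=\sum_yV(y)\left[V(1|y)^{1+\rho}-V(0|y)^{1+\rho}\right]=0 .
\]
We will satisfy it by letting $\rho$ depend on $V$. Note that $\Phi(V,1)=\sum_y(V_{1y}-V_{0y})$ is the imbalance of the input composition.

\paragraph{Choice of $V_0$.}
Let $0<\sigma_-<\sigma_+<1$, and split $\cY$ into two nonempty sets. Give the first set total mass $\sigma_-/(\sigma_++\sigma_-)$, and put $V_0(1|y)=(1+\sigma_+)/2$ on it. Give the second set the remaining mass, and put $V_0(1|y)=(1-\sigma_-)/2$ on it. Spread the mass uniformly within each set. Then $\Phi(V_0,1)=0$.

The value $J(V_0)$ tends to $0$ as $\sigma_\pm\to0$ and to $\ln2$ as $\sigma_\pm\to1$. By continuity, we can arrange that $J(V_0)=R$. Differentiation gives
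\[
\partial_\rho\Phi(V_0,1)=\frac{\sigma_+\sigma_-}{4(\sigma_++\sigma_-)}\left[\frac{\psi(\sigma_+)}{\sigma_+}-\frac{\psi(\sigma_-)}{\sigma_-}\right],
\]
where $\psi(\sigma)=(1+\sigma)^2\ln(1+\sigma)-(1-\sigma)^2\ln(1-\sigma)$. We have $\psi(0)=0$ and $\psi''(\sigma)=2\ln\frac{1+\sigma}{1-\sigma}>0$ on $(0,1)$. So $\psi(\sigma)/\sigma$ is strictly increasing, and $\partial_\rho\Phi(V_0,1)>0$.

Let $\delta=1/\ln N$. By the intermediate value theorem, for each $V$ near $V_0$ with $\Phi(V,1)\asymp\delta$ there is a $\rho$ such that
\begin{equation}\label{eq:rho}
\Phi(V,\rho)=0,\qquad 1-\rho\asymp\delta .
\end{equation}

\paragraph{Choice of coordinates.}
Let $\mathbf{e}_{xy}$ be the unit vectors, and let $\zeta_y=\mathbf{e}_{1y}-\mathbf{e}_{0y}$. Pick $y_+$ in the first set and $y_-$ in the second. As the basis of $\cL$, take $\gamma=\zeta_{y_+}-\zeta_{y_-}$, then $\zeta_{y_-}$, and then $\zeta_y-\zeta_{y_-}$ for the remaining letters $y$. We have $\theta(V_0)\cdot\gamma>0$. Complete the basis of $\cL_0$ with the vectors $\mathbf{e}_{0y}-\mathbf{e}_{0y_-}$, $y\ne y_-$, and take $v^0$ within bounded distance of $NV_0$.

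Only $s_2$ affects the input composition, and $\Phi(v/N,1)=(2s_2+O(1))/N$. So (\ref{eq:rho}) can be solved at every table on the lines with $\delta N\le s_2\le2\delta N$.

\paragraph{Conclusion.}
Here $K=N^{(b-1)/2}/\ln N$. Take $u_0=\ln(MK/\sqrt N)$ and $H=\lceil\ln N\rceil$, and put
\[
\omega_l=\sqrt N\,e^{u_l}/M=Ke^{l\beta}.
\]
By (\ref{eq:eta}), $\omega_l\eta_l\ge cK$. Choose a bundle as in (\ref{eq:bundle}), let $NV$ be one of its tables $v^{(l)}(\bs)$, and choose $\rho$ as in (\ref{eq:rho}). Since $1\le\omega_l\le N^C$ and $1-\rho\le C/\ln N$, we have $\omega_l^\rho\ge c\,\omega_l$. Lemma~\ref{lem:test} with $M'=M$ therefore gives
\[
\bS_N\ge c\,(1-\rho)\sum_{l<H}\omega_l\eta_l\ge c\,\delta HK\ge cK .
\]
This completes the proof of Theorem~\ref{thm:lin}.

\section{Proof of Theorem 3}

\paragraph{Part 1.}
We use a packing argument in the style of \cite{CK81}, with a second moment estimate that avoids polynomial losses. Draw $2M$ independent words of composition $P_N$. For a joint type $\tau$ on $\cX\times\cX$, let $\nu_\tau$ be the probability that an independent pair has type $\tau$. Let $N_\tau$ be the number of ordered pairs of distinct indices whose words have type $\tau$. Then $\EE N_\tau\le4M^2\nu_\tau$, and the number of types is at most $B=(N+1)^{a^2}$.

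The law of the joint type of two words does not change when we condition on one of them. Hence the contributions of different unordered pairs to $N_\tau$ are pairwise independent. Each is at most $2$, so $\operatorname{Var}N_\tau\le2\,\EE N_\tau$.

Call $\tau$ heavy if $\EE N_\tau\ge8B$, and light otherwise. By Chebyshev's inequality, with probability at least $\frac34$ every heavy type has $N_\tau\le2\,\EE N_\tau$. By Markov's inequality, with probability at least $\frac12$ there are at most $16B^2$ pairs of light type. Fix an outcome with both properties, and delete one word from each light pair. Since $R>0$, at least $M$ words remain for large $N$, and we keep $M$ of them. The resulting code satisfies $N_\tau\le8M^2\nu_\tau$ for every $\tau$.

Decode with $\Psi$. Let $(\bx,\bx')$ have type $\tau$, and let $\bY$ be uniform on $\{\by:v(\bx,\by)=v\}$. The probability $f_v(\tau)$ that $\Psi(v(\bx',\bY))\le\Psi(v)$ depends only on $v$ and $\tau$. Also, $\sum_\tau\nu_\tau f_v(\tau)=G_\Psi(v)$. The union bound and (\ref{eq:point}) give
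\[
\pi(v)\le\frac1M\sum_\tau N_\tau f_v(\tau)\le8M\,G_\Psi(v)\le CKM\,G_W(v).
\]
Thus $P_E(\Omega|W)\le\EE\min\{1,CKM\,G_W(v)\}$, and both bounds of part 1 follow from (\ref{eq:rcu}).

\paragraph{Part 2.}
Fix a code of composition $P_N$ and a decoder. By permutation symmetry, the table of any fixed codeword with a uniform $\bY$ from a type class has law $\mu$. Hence (\ref{eq:count}) still holds, and $\EE Z=M\mu(\cS)$. It follows that
\[
\sum_{v\in\cS}\mu(v)\pi(v)\ge\mu(\cS)-\frac1M .
\]
Since $0<R<R_{\max}$, we can choose $V_0$ with $J(V_0)=R$. Take $H=1$ and $u_0=\ln(MK/\sqrt N)-C_0$. By (\ref{eq:shell}), a large enough constant $C_0$ ensures that $M\mu(\cS_0)\ge2$ in every fiber of the box. We may therefore take $\eta_0=\frac12$ in (\ref{eq:star}), which gives the stated inequality. The channel does not depend on $M'$. This completes the proof of Theorem~\ref{thm:det}.

\section*{A. Appendix}

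\subsection*{A.1 Proof of Lemma 1}

We divide the fiber into $O(N^{(k-1)/2})$ classes, and show that the tables with $\Psi\le t$ have mass $O(t)$ in each class.

Put $r=|E|$, $L=48r$ and $v_*=(4rL)^2$. For real vectors $z\ge0$, let
\[
\varphi(z)=\sum_g\left[\ln\Gamma(z_g+1)-z_g\ln\lambda_g\right].
\]
On the fiber, $\mu$ is proportional to $e^{-\varphi}$. The Hessian of $\varphi$ is diagonal, with entries
\[
\sum_{p\ge1}\frac1{(z_g+p)^2}\in\left[\frac1{z_g+1},\,\frac1{z_g}\right].
\]

\paragraph{The classes.}
Given a table $v$, choose a spanning tree $T$ of maximum weight, where the edge $g$ has weight $v_g$. Each edge $f\notin T$ closes a cycle, and every edge $g$ of this cycle has $v_g\ge v_f$. Let $\gamma_f\in\cL$ have alternating entries $\pm1$ on this cycle, with $+1$ at $f$, and zeros elsewhere. Every $h\in\cL$ can be written as $h=\sum_{f\notin T}h_f\gamma_f$.

Call $f\notin T$ \emph{active} if $v_f\ge v_*$, and in that case put $m_f=\lfloor\sqrt{v_f}\rfloor$. If there are active edges, let $f_0$ be one that maximizes $m_f|\nabla\varphi(v)\cdot\gamma_f|$. Choose $\gamma\in\{\gamma_{f_0},-\gamma_{f_0}\}$ with $\nabla\varphi(v)\cdot\gamma\ge0$. The \emph{label} of $v$ consists of
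\begin{itemize}
\item the tree $T$, the set of active edges, and (if defined) $f_0$ and $\gamma$;
\item the values $v_f$ for the inactive edges $f\notin T$;
\item the integers $\lfloor4r\sqrt{v_f}\rfloor$ for the active edges $f\ne f_0$.
\end{itemize}
The first two items take boundedly many values, and the third has at most $k-1$ entries. So there are at most $CN^{(k-1)/2}$ labels.

Let $\mathcal{A}$ be the set of tables with a given label and with $\Psi\le t$. It suffices to prove that $\mu(\mathcal{A})\le Ct$. If no edge is active, then $\mathcal{A}$ contains at most one table, and the claim follows from $\mu\le\Psi$. Otherwise, assume that $\mathcal{A}$ is nonempty, and let $v$ maximize $\mu$ on $\mathcal{A}$. Put
\[
\ell=\nabla\varphi(v),\qquad m=m_{f_0},\qquad \zeta=m\,\ell\cdot\gamma\ge0 .
\]

\paragraph{A neighborhood of $v$.}
For vectors supported on the cycles of the active edges, let $\|h\|^2=\sum_gh_g^2/v_g$. For an active edge $f$, we have $1/v_f\le\|\gamma_f\|^2\le r/v_f$, and therefore
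\begin{equation}\label{eq:norm}
\tfrac12\le m_f^2\|\gamma_f\|^2\le r .
\end{equation}
Let $B_p$ be the set of sums $\sum_{f\text{ active}}h_f\gamma_f$ with integer coefficients $|h_f|\le p\,m_f$. If $h\in B_{2L}$ and $g$ lies on the cycle of an active edge, then $|h_g|\le2rL\sqrt{v_g}\le v_g/2$. Thus $v+B_{2L}$ lies in the fiber. On its convex hull, and in the directions under consideration, the Hessian form of $\varphi$ lies between $\frac12\|\cdot\|^2$ and $2\|\cdot\|^2$. Consequently,
\begin{equation}\label{eq:taylor}
0\le\varphi(v+h)-\varphi(v)-\ell\cdot h\le\|h\|^2\le C_1\qquad(h\in B_{2L}),
\end{equation}
where $C_1=4L^2r^3$.

Let $n_0$ be the number of $h\in B_{2L}$ with $|\ell\cdot h|\le1$. By (\ref{eq:taylor}), each of them contributes at least $e^{-1-C_1}\mu(v)$ to $\Psi(v)$. Hence $n_0\,\mu(v)\le Ct$.

For any real $u$, at most $n_0$ vectors $h\in B_L$ satisfy $\ell\cdot h\in[u,u+1]$. Indeed, subtracting one such vector from all of them gives vectors counted by $n_0$. Also, $\mu(v+h)\le\mu(v)e^{-\ell\cdot h}$. Summing a geometric series gives
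\begin{equation}\label{eq:H}
\mu(\mathcal{H})\le Ct,\qquad\text{where }\mathcal{H}=\{v+h:\ h\in B_L,\ \ell\cdot h\ge-C_1\}.
\end{equation}

\paragraph{Reduction to this neighborhood.}
Every $v'\in\mathcal{A}$ has the form $v+h+j\gamma$, where $j$ is an integer and $h$ is a combination of the $\gamma_f$ with $f\ne f_0$ active. Equality of the labels gives $|\sqrt{v'_f}-\sqrt{v_f}|<1/(4r)$ for these edges, and so $|h_f|\le m_f/r$. By the choice of $f_0$ and by (\ref{eq:norm}),
\[
|\ell\cdot h|\le\zeta,\qquad\|h\|\le\sqrt r .
\]
Fix such an $h$, and let $F(j)=\varphi(v+h+j\gamma)$. This function is convex on the interval where its argument is nonnegative. The Hessian bounds and (\ref{eq:norm}) give
\begin{equation}\label{eq:F}
|mF'(0)-\zeta|\le2r,\qquad m^2F''\ge\tfrac14\ \text{ on }[-Lm,Lm].
\end{equation}
We consider three ranges of $j$.

\emph{(i) $|j|\le Lm$.} If $v'\in\mathcal{A}$, then $\varphi(v')\ge\varphi(v)$. By (\ref{eq:taylor}), $v'\in\mathcal{H}$.

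\emph{(ii) $j<-Lm$.} We claim that $\mathcal{A}$ has no table in this range. Such a table would have $F'(j)\ge0$, because its label contains $\gamma$. By convexity and (\ref{eq:F}),
\[
0\le mF'(-Lm)\le\zeta+2r-L/4,
\]
so $\zeta\ge10r$. Since $F$ is nondecreasing to the right of $j$, (\ref{eq:taylor}) gives
\[
F(j)\le F(-2m)\le\varphi(v)+\ell\cdot h-2\zeta+\|h-2m\gamma\|^2\le\varphi(v)-\zeta+9r<\varphi(v).
\]
This contradicts the maximality of $\mu(v)$.

\emph{(iii) $j>Lm$.} By (\ref{eq:F}), $mF'((L-1)m)\ge\zeta-2r+(L-1)/4\ge1$. So, beyond $(L-1)m$, increasing $j$ by $m$ divides $\mu$ by at least $e$. The total mass of the range $j>Lm$ is therefore at most that of the range $(L-1)m<j\le Lm$. The tables in the latter range belong to $\mathcal{H}$, because there $\ell\cdot(h+j\gamma)\ge-\zeta+(L-1)\zeta\ge0$.

Different vectors $h$ give disjoint lines. Summing over $h$ and using (\ref{eq:H}), we obtain $\mu(\mathcal{A})\le2\mu(\mathcal{H})\le Ct$. All constants depend only on $r$, and the lemma follows.

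\subsection*{A.2 Proof of Lemma 2}

Write $\theta=\theta(V)$. All estimates below are uniform in $\rho$ and in $V$ near $V_0$, where $\theta\cdot\gamma$ is bounded away from zero.

\paragraph{A lattice sum.}
Let $v$ range over a coset of $\cL$ or of $\cL_0$, and let $p$ be the rank of this lattice. For every real vector $z$, real $u$, and $\kappa\in[0,1]$,
\begin{equation}\label{eq:gauss}
\sum_ve^{-c|v-z|^2/N}\,e^{-\kappa|\theta\cdot v-u|}\le C\,N^{(p-1)/2}\min\{\sqrt N,1/\kappa\}.
\end{equation}
To see this, sum first along a line parallel to $\gamma$. If the line is at distance $D$ from $z$, its sum is at most $Ce^{-cD^2/N}\min\{\sqrt N,1/\kappa\}$. The lines are indexed by a lattice of rank $p-1$, and summing over them gives (\ref{eq:gauss}).

\paragraph{The law of the table.}
Let $\bar w_g=V_g/V(i(g))$. Then
\[
p_w(v)=\Lambda\,e^{\rho\,\theta\cdot v}\,p_{\bar w}(v),
\]
where $\Lambda$ does not depend on $v$. The law $p_{\bar w}$ is a product of multinomials with mean $NV$. Stirling's formula gives $p_{\bar w}(v)\asymp N^{-n/2}e^{-ND(v/N\|V)}$ when $|v-NV|\le\epsilon_0N$, for a small fixed $\epsilon_0$. For every $v$, we have $p_{\bar w}(v)\le e^{-ND(v/N\|V)}$. With Pinsker's inequality, these bounds yield
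\begin{equation}\label{eq:llt}
p_{\bar w}(v)\le CN^{-n/2}e^{-c|v-NV|^2/N}\quad\text{for all }v,
\end{equation}
and $p_{\bar w}(v)\ge cN^{-n/2}$ for $|v-NV|\le A\sqrt N$.

Define $\bar v_g=v(j(g))\,V_g/V(j(g))$. This vector depends only on the fiber of $v$, and
\begin{equation}\label{eq:J}
NJ(v/N)=\theta\cdot v+ND(v/N\,\|\,\bar v/N).
\end{equation}
By the chain rule, the last term is at most $ND(v/N\|V)$, which is bounded when $|v-NV|\le A\sqrt N$. Hence
\begin{equation}\label{eq:num}
\sum_vp_w(v)\pi(v)\ge c\,\Lambda N^{-n/2}\sum_{|v-NV|\le A\sqrt N}\pi(v)\,e^{\rho NJ(v/N)}.
\end{equation}

\paragraph{The ML error probability.}
The quantity $\ln w_g-(1+\rho)\theta_g$ is the sum of a function of $i(g)$ and a function of $j(g)$. So, within a fiber, the ML decoder ranks the tables by $\theta\cdot v$.

Suppose that $|v-NV|\le\epsilon_0N$. Then the entries of $\bar v$ are of order $N$. By (\ref{eq:stir}), (\ref{eq:J}) and Pinsker's inequality, every $v'$ in the fiber of $v$ satisfies
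\[
\mu(v')\le CN^{-k/2}\,e^{-\theta\cdot v'}\,e^{-c|v'-\bar v|^2/N}.
\]
Here, if some entry of $v'$ is less than half of the corresponding entry of $\bar v$, we use the general bound stated after (\ref{eq:stir}). Its polynomial factor is absorbed by decreasing $c$, since $|v'-\bar v|$ is then of order $N$. Summing over the tables with $\theta\cdot v'\ge\theta\cdot v$, and using (\ref{eq:gauss}) with $\kappa=1$, we get
\begin{equation}\label{eq:G}
G_w(v)\le CN^{-1/2}e^{-\theta\cdot v}.
\end{equation}
If $|v-NV|>\epsilon_0N$, the general bound and (\ref{eq:J}) give (\ref{eq:G}) with $C$ replaced by a polynomial in $N$. This polynomial is absorbed by the Gaussian factor in (\ref{eq:llt}).

Put $u=\ln(M'/\sqrt N)$. Since $\rho\ge\frac12$, every real $x$ satisfies
\[
e^{\rho x}\min\{1,e^{u-x}\}\le e^{\rho u}e^{-(1-\rho)|x-u|}.
\]
Combining this with (\ref{eq:rcu}), (\ref{eq:llt}), (\ref{eq:G}) and (\ref{eq:gauss}) gives
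\[
\bP_E^*(w;M')\le C\Lambda\,e^{\rho u}N^{-n/2}\sum_ve^{-c|v-NV|^2/N}e^{-(1-\rho)|\theta\cdot v-u|}
\le\frac{C\Lambda\,e^{\rho u}N^{-1/2}}{N^{-1/2}+1-\rho}.
\]
Dividing (\ref{eq:num}) by this bound proves the lemma.

\end{document}
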